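# On frequentist coverage of Bayesian credible sets for diffusions in arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bayesian inference on the periodic drift of a $d$-dimensional diffusion observed on $[0,T]$. For Gaussian wavelet priors, Nickl and Ray proved nearly optimal supremum norm contraction when $d\le4$ and a nonparametric Bernstein–von Mises theorem when $d\le 3$. We settle both questions for every $d\ge2$. For Gaussian and log-Lipschitz sieve priors and every positive Hölder smoothness, the posterior contracts at the exact minimax rate in the supremum norm, and credible bands have polynomially small coverage errors. The Bernstein–von Mises theorem, in contrast, has a threshold. If the Gaussian prior is truncated at resolution $2^J\sim T^{1/(2a+d)}$, the theorem holds with an efficient center for all sufficiently smooth drifts if and only if $a>d/2-2$. Below the threshold, the credible interval for the integral of a constant drift has coverage tending to zero. The proofs compare the posterior and sampling distributions with a single Gaussian law at the resolution of the sieve.

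## 1. Introduction

A posterior distribution on a function space supplies a band around the estimated function, and one would like to read it as a confidence band. In regular parametric models, the Bernstein–von Mises (BvM) theorem justifies this reading. In infinite dimensions, the answer depends on the prior and on the norm [14]. Castillo and Nickl [5] showed that a BvM theorem survives in multiscale spaces. Castillo [4] obtained optimal supremum norm contraction by analyzing the posterior one wavelet coefficient at a time. Nickl and Ray [23] carried this program over to the diffusion
$$
dX_t=b_0(X_t)\,dt+dW_t,\qquad X_0=x_0,\quad 0\le t\le T, \tag{1}
$$
where $W$ is a Brownian motion in $\mathbb R^d$ and $b_0$ is a periodic vector field. Up to logarithms, their contraction rates are optimal in $L^2$ for every $d$, and in the supremum norm for $d\le4$. Their BvM theorems require $d\le3$. To our knowledge, it has remained open whether these restrictions come from the posterior or from the proof.

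This paper answers that question. The main theorem is a finite sample bound on the coverage error and the width of $L^\infty$-credible bands in model (1). It holds for every $d\ge2$ and every smoothness $s>0$, and it requires neither reversibility nor a Gaussian prior. It implies supremum norm contraction at the minimax rate $(\log T/T)^{s/(2s+d)}$, so the restriction $d\le4$ can be dropped.

The BvM theorem also extends to all dimensions, but not to all truncation levels. The same Brownian motion generates the noise and decides where the drift is observed. At resolution $h$, this can give the posterior mean a bias of order $h^{2-d}/T$. The bias is small relative to the width of a credible band, but for $d\ge5$ it can exceed $T^{-1/2}$. There is therefore a range of priors for which credible bands are asymptotically exact while credible intervals for smooth functionals are invalid.

Our approach is that of Yano and Kato [29], who treated linear regression with independent errors. Their idea is to work on the finite dimensional sieve and approximate both the posterior and the sampling distribution by one Gaussian law on rectangles. Anti-concentration then absorbs the remainders. No limit theorem at rate $T^{-1/2}$ is involved, which is essential here because such a theorem can be false. To carry out the idea for (1), we prove (i) a Berry–Esseen type bound for the posterior that needs flatness of the prior only in the supremum norm, and (ii) a matching bound for the martingale part of the estimator. The BvM threshold requires a further second order expansion, whose leading term cancels because the gradient of the Laplacian's Green function is odd.

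### 1.1. Literature review and contributions

The closest work is [23]. Gaussian priors for scalar diffusions are studied in [24]. For reversible diffusions, [17] gives $L^2$-contraction rates and [18] gives semiparametric BvM theorems. Kernel estimators of a multivariate drift are analyzed in the supremum norm in [1]. For posterior contraction in strong norms in other models, see [4, 13, 15, 22], and for credible bands in regression, see [28, 29, 30].

Relative to [23], we remove the dimension restriction, the excess logarithms and the minimal smoothness from the supremum norm rate. We also allow non-Gaussian priors, bound coverage errors, and determine the truncation exponents for which the BvM theorem holds.

Several of our tools are known. The Poisson equation is used in [23], and the reduced variance of local occupation times appears in [11]. The stability argument is a variant of those for banded matrices [12] and wavelet least squares [8]. Completing a martingale by conditionally Gaussian noise is a standard device; see [3]. The coupling of Langevin diffusions follows [19]. Failures of semiparametric BvM theorems caused by bias are discussed in [6], and a bias from many regressors is studied in [7]. Sharp or nearly sharp Gaussian approximations on rectangles were recently obtained in [10, 20, 25]. We do not use them, and we do not claim that our coverage error exponents are optimal.

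### 1.2. Organization and notation

Section 2 states the main theorem. Section 3 treats minimax contraction, the BvM theorem and the invariant measure. Section 4 proves the main theorem, and the appendices contain the remaining proofs.

Functions are defined on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\ge2$, and $|x-y|$ is the distance on the torus. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and $C^s=B^s_{\infty\infty}$ for the Hölder–Zygmund space. For a vector field, $\|b\|_\infty=\max_i\|b_i\|_\infty$, and operators act componentwise. We put $L=\log T$ and assume $T\ge3$. The notation $x\lesssim y$ means $x\le Cy$, and $x\sim y$ means $x\lesssim y\lesssim x$. Constants $c,C$ may change from line to line. They never depend on $T$, $J$ or $x_0$.

## 2. Bayesian credible bands

Let $\{\psi_{lk}\}$ be a periodized tensor product Daubechies basis of $L^2(\mathbb T^d)$ with regularity larger than $s+1$. Level $l=0$ consists of the constant function. The levels $l\le J$ span a space $V_J$ of dimension $2^{Jd}$. Let $Q_l$ be the projection onto level $l$, and put $P_J=\sum_{l\le J}Q_l$ and $h=2^{-J}$.

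By Girsanov's theorem, the log-likelihood is
$$
\int_0^Tb(X_t)\cdot dX_t-\frac12\int_0^T|b(X_t)|^2dt .
$$
We use a prior on $V_J^d$ with Lebesgue density
$$
\pi(b)\propto\exp\Big\{-\frac T2\sum_{i=1}^d\langle b_i,\Lambda b_i\rangle+U(b)\Big\},\qquad \Lambda=\sum_{l\le J}\lambda_lQ_l .
$$
Let $\hat\mu(g)=T^{-1}\int_0^Tg(X_t)dt$. Define operators $\hat\Gamma,\hat A$ on $V_J$ and an estimator $\hat b\in V_J^d$ by
$$
\langle g,\hat\Gamma g'\rangle=\hat\mu(gg'),\qquad \hat A=\hat\Gamma+\Lambda,\qquad
\langle g,\hat A\hat b_i\rangle=\frac1T\int_0^Tg(X_t)\,dX^i_t
$$
for all $g,g'\in V_J$. The posterior density is then
$$
\pi(b\mid X)\propto\exp\Big\{-\frac T2\sum_i\langle b_i-\hat b_i,\hat A(b_i-\hat b_i)\rangle+U(b)\Big\}. \tag{2}
$$
If $\hat A$ is singular, these objects may be defined arbitrarily. When $U=0$, the estimator $\hat b$ is the posterior mean. For $\alpha\in(0,1)$, choose $\hat R_\alpha$ so that $\Pi(\|b-\hat b\|_\infty\le\hat R_\alpha\mid X)=1-\alpha$.

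**Condition 2.1.** $\|b_0\|_{C^s}\le B$ for some $s>0$ and $B>0$.

**Condition 2.2.** $Th^d\ge1$.

**Condition 2.3.** There are constants $\kappa>\max\{s,d/2\}$ and $C_1>0$, and numbers $\lambda\in[0,C_1]$ and $\omega\ge0$ that may depend on $T$, such that
$$
0\le\lambda_l\le\lambda\,2^{-(J-l)\kappa},\qquad |U(b)-U(b')|\le T\omega\sum_i\|b_i-b_i'\|_1 .
$$

The numbers $\lambda$ and $\omega$ measure how far the prior is from flat. We also put
$$
\sigma=(Th^d)^{-1/2},\qquad \delta=Lh\sigma .
$$
Here $\sigma$ is the order of the pointwise standard error, and $\delta$ will bound the error of the empirical Gram matrix. Condition 2.2 gives $T^{-1/2}\le\delta\le LT^{-1/d}$.

**Theorem 2.1 (Coverage errors of credible bands).** *Under Conditions 2.1–2.3, there is a constant $c_1$, depending only on $d,s,B,\kappa,C_1$ and the wavelet basis, such that for all $\alpha\in(0,1)$,*
$$
\big|\mathbb P(\|\hat b-P_Jb_0\|_\infty\le\hat R_\alpha)-(1-\alpha)\big|\le c_1\zeta_T, \tag{3}
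$$
$$
\big|\mathbb P(\|\hat b-b_0\|_\infty\le\hat R_\alpha)-(1-\alpha)\big|\le c_1\big(\zeta_T+\sqrt L\,h^s/\sigma\big), \tag{4}
$$
*where*
$$
\zeta_T=L(\sqrt\delta+\lambda)+\frac{\sqrt L}{\sigma}\big\{(h+\delta+\lambda)h^s+\omega\big\}.
$$
*Moreover, with probability at least $1-c_1/T$,*
$$
\|\hat b-b_0\|_\infty\le c_1(h^s+\sigma\sqrt L),\qquad
\Pi\big(\|b-\hat b\|_\infty>c_1(\sigma\sqrt L+\omega)\mid X\big)\le \frac1T. \tag{5}
$$

In particular, $\hat R_\alpha\le c_1(\sigma\sqrt L+\omega)$ on this event whenever $\alpha\ge1/T$.

### 2.1. Discussions on conditions

Let $\beta\ge0$, and let the wavelet coefficients of $b$ at levels $l\le J$ be $2^{-l(\beta+d/2)}Z_{ilk}$ with i.i.d. variables $Z_{ilk}$. We consider two cases.

*(Gaussian prior)* The $Z_{ilk}$ are standard normal. This is the prior of [23]. Here $U=0$ and $\lambda_l=2^{l(2\beta+d)}/T$. For any $\beta'\ge\beta$ with $2\beta'+d>s$, Condition 2.3 holds with
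$$
\kappa=2\beta'+d,\qquad\lambda=h^{-2\beta'-d}/T,\qquad\omega=0, \tag{6}
$$
provided that this $\lambda$ is bounded.

*(Log-Lipschitz prior)* The $Z_{ilk}$ have a Lipschitz log-density, as for the Laplace, Student and Cauchy laws. Here $\Lambda=0$. Since $\sum_k|\langle g,\psi_{lk}\rangle|\lesssim2^{ld/2}\|g\|_1$, Condition 2.3 holds with
$$
\lambda=0,\qquad\omega\lesssim h^{-\beta-d}/T. \tag{7}
$$

### 2.2. Berry–Esseen type bounds

Let $\mu$ be the invariant density of $X$ on the torus, and write $\mu(g)=\int g\mu$. Define $\Gamma$, $A$ and a $V_J^d$-valued martingale $M$ by
$$
\langle g,\Gamma g'\rangle=\mu(gg'),\qquad A=\Gamma+\Lambda,\qquad \langle g,M_{i,t}\rangle=\int_0^tg(X_v)\,dW_v^i .
$$
For a covariance operator $\Sigma$ on $V_J$, let $F_\Sigma$ be the distribution function of $\|Z\|_\infty$, where $Z_1,\dots,Z_d$ are independent $\mathcal N(0,\Sigma/T)$ elements of $V_J$. The common reference law is $F=F_{A^{-1}}$. Both propositions below assume Conditions 2.1–2.3.

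**Proposition 2.1 (Posterior distribution).** *With probability at least $1-C/T$, the second inequality in (5) holds and*
$$
\sup_R\big|\Pi(\|b-\hat b\|_\infty\le R\mid X)-F(R)\big|\lesssim L\delta+\sqrt L\,\omega/\sigma .
$$

**Proposition 2.2 (Sampling distribution).** *We have*
$$
\sup_R\big|\mathbb P(\|A^{-1}M_T/T\|_\infty\le R)-F(R)\big|\lesssim L(\sqrt\delta+\lambda).
$$

## 3. Applications

### 3.1. Minimax contraction and credible bands

Let $\varepsilon_T=(L/T)^{s/(2s+d)}$. Condition 2.1 gives $\|b_0-P_Jb_0\|_\infty\le\bar Bh^s$ for a fixed multiple $\bar B$ of $B$. In the spirit of [5], consider the set
$$
\mathcal C=\{b:\|P_Jb-\hat b\|_\infty\le\hat R_\alpha,\ \|b-P_Jb\|_\infty\le\bar Bh^s\},
$$
which has posterior probability $1-\alpha$.

**Proposition 3.1.** *Assume Condition 2.1, fix $\alpha$, and use either prior of Section 2.1. The following hold for large $T$, uniformly in $b_0$.*

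*(a) If $2^J\sim(T/L)^{1/(2s+d)}$ and $\beta\le s$, then*
$$
\mathbb E\,\Pi(\|b-b_0\|_\infty>C\varepsilon_T\mid X)\lesssim1/T ,
$$
*and the $L^\infty$-diameter of $\mathcal C$ is at most $C\varepsilon_T$ with probability at least $1-C/T$.*

*(b) If in addition $\beta<s$, then*
$$
|\mathbb P(b_0\in\mathcal C)-(1-\alpha)|\lesssim L^{5/4}h^{(s+1)/2}+Lh+h^{s-\beta}.
$$

*(c) If instead $2^J\sim T^{1/(2a+d)}$ with $\beta<a<s$, then the band $\{b:\|b-\hat b\|_\infty\le\hat R_\alpha\}$ covers $b_0$ with probability $1-\alpha+O(T^{-c})$ for some $c>0$.*

*Proof.* In (a) and (b) we have $h^s\sim\sigma\sqrt L\sim\varepsilon_T$ and $\delta\sim\sqrt Lh^{s+1}$. Take $\beta'=\max\{\beta,s/2\}$ in (6). Then (6) and (7) give $\lambda\lesssim h^{s-\beta}/L$ and $\omega\lesssim h^{2s-\beta}/L$. Substitute these in (5) and (3).

In (c) we may decrease $s$ so that $s\le a+1$. Take $\beta'=\max\{\beta,a/2\}$. Then $\sigma\sim h^a$ and $\lambda+\omega/\sigma\lesssim h^{a-\beta}$, so (4) gives the claim. ∎

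**Remark 3.1 (Optimality).** The rate $\varepsilon_T$ is minimax. By Lemma 4.1 below, the Kullback–Leibler divergence of a drift $b$ in the Hölder ball from the zero drift is at most $C(\|b\|_\infty^2+T\|b\|_2^2)$. The lower bound follows from [27, Theorem 2.5], applied to $h^{-d}$ disjoint bumps of width $h$ and height $ch^s$, with $h$ as in (a).

### 3.2. The Bernstein–von Mises theorem

Fix weights $w_l\ge1$ with $w_l/\sqrt l\to\infty$. Following [5], let $\mathcal M_0(w)$ be the separable Banach space of coefficient arrays $g$ such that $\max_{i,k}|\langle g_i,\psi_{lk}\rangle|/w_l\to0$, with norm
$$
\|g\|_w=\sup_l\max_{i,k}|\langle g_i,\psi_{lk}\rangle|/w_l .
$$
Let $\mathcal G$ have independent centered Gaussian components with
$$
\mathbb E\langle\mathcal G_i,g\rangle\langle\mathcal G_i,g'\rangle=\int gg'/\mu .
$$
This is the efficient limit identified in [23].

**Theorem 3.1 (Threshold for the BvM theorem).** *Let $a>0$ and $2^J\sim T^{1/(2a+d)}$, and use the Gaussian prior with $0\le\beta\le a$. Assume Condition 2.1 with*
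$$
s\ge a,\qquad 2s+1>a+d/2. \tag{8}
$$

*(a) The posterior law of $\sqrt T(b-\hat b)$ converges weakly in $\mathcal M_0(w)$, in probability, to the law of $\mathcal G$.*

*(b) If $a>d/2-2$, then $\sqrt T(\hat b-b_0)$ converges in distribution to $\mathcal G$ in $\mathcal M_0(w)$.*

*(c) If $a\le d/2-2$, then the conclusion of (b) fails for $b_0\equiv(1,0,\dots,0)$. The coverage probability of the equal-tailed $(1-\alpha)$-credible interval for $\int b_1$ has upper limit smaller than $1-\alpha$. It tends to zero if $a<d/2-2$.*

The proof is in Appendix B. Frequentist validity needs both (a) and (b), and we mean both when we say that the BvM theorem holds.

**Remark 3.2 (Critical dimension).** The condition $a>d/2-2$ is void exactly when $d\le4$. In terms of $p=\dim V_J$, it reads $p^{2-4/d}=o(T)$. If $\beta<a<d/2-2$, then Proposition 3.1(c) and Theorem 3.1(c) apply to the same posterior: the band is asymptotically exact, while the interval has vanishing coverage. Condition (8) controls the approximation bias, and we do not claim that it is necessary. For $a=s$ it becomes $s>d/2-1$.

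### 3.3. The invariant measure

Let $\mu_b$ be the invariant density for the drift $b$. For smooth $g$, let $u_g$ solve
$$
-\tfrac12\Delta u_g-b_0\cdot\nabla u_g=g-\mu(g). \tag{9}
$$
The linearization argument of [23] now applies in every dimension.

**Proposition 3.2.** *In the setting of Theorem 3.1, let $s\ge a>d/2-1$ and $q>d/2-1$. Then $\sqrt T(\mu_{\hat b}-\mu)$ converges in distribution in the Sobolev space $H^{-q}$ to the centered Gaussian element whose variance at $g$ is $\mu(|\nabla u_g|^2)$. The posterior law of $\sqrt T(\mu_b-\mu_{\hat b})$ converges weakly, in probability, to the same limit.*

## 4. Proof of Theorem 2.1

We may assume that $T$ is large, and hence that $\delta$ is small. We say that a bound holds *with overwhelming probability* (w.o.p.) if, for every $K$, it holds with probability at least $1-T^{-K}$ when its constant is allowed to depend on $K$. Polynomially many such bounds with common constants hold simultaneously w.o.p.

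### 4.1. Supporting lemmas

We use standard properties of wavelets [16, Chapter 4]. The space $V_J$ has an orthonormal basis of periodized scaling functions $\Phi_k$. Each $\Phi_k$ is bounded by $Ch^{-d/2}$ and supported in a ball $B_k$ of radius $Ch$ around $hk$, and $\sum_k\Phi_k=h^{-d/2}$. Consequently $\sum_k\Phi_k^2\sim h^{-d}$. For $g=\sum_kc_k\Phi_k$,
$$
\|g\|_\infty\sim h^{-d/2}\max_k|c_k|,\qquad\|g\|_1\sim h^{d/2}\sum_k|c_k|,\qquad\|\nabla g\|_\infty\lesssim h^{-1}\|g\|_\infty. \tag{10}
$$
Let $\|\cdot\|_{\rm row}$ be the maximal absolute row sum of an operator in this basis. It is equivalent to the $L^\infty$ operator norm on $V_J$. For symmetric operators it also controls the $L^1$ and $L^2$ operator norms. We have $\|Q_l\|_{\rm row}\lesssim1$.

Partition the torus into dyadic cubes $I$ of side $h$, and put
$$
\|g\|_*^2=h^d\sum_I\sup_I|g|^2 .
$$
Then
$$
\|g\|_\infty\le h^{-d/2}\|g\|_*,\qquad\|g(\cdot-z)\|_*\lesssim\|g\|_*,\qquad\Big\|\sum_k|c_k\Phi_k|\Big\|_*^2\lesssim\sum_kc_k^2. \tag{11}
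$$
Finally, let $\nu=\hat\mu-\mu$ and $E=\hat\Gamma-\Gamma$. Let $\gamma(z)=|z|^{2-d}$ if $d\ge3$, and $\gamma(z)=\log(e/|z|)$ if $d=2$.

**Lemma 4.1 (Poisson equation).** *Let $p_t$ be the transition density of $X$ on the torus.*

*(a) We have $\int_0^1p_t(x,y)dt\lesssim\gamma(x-y)$, and $p_t\lesssim1$ for $t\ge1$. Also $\mu\sim1$ and $\|\mu\|_{C^{s+1}}+\|1/\mu\|_{C^{s+1}}\lesssim1$.*

*(b) There is a linear map $g\mapsto u_g$ on continuous functions such that $|u_g|\lesssim\gamma*|g|$, $\|\nabla u_g\|_{C^{1/2}}\lesssim\|g\|_\infty$ and*
$$
T\nu(g)=u_g(X_0)-u_g(X_T)+\int_0^T\nabla u_g(X_t)\cdot dW_t. \tag{12}
$$
*For smooth $g$, the function $u_g$ is a classical solution of (9).*

*(c) We have $\nabla u_g(x)=\int D(x,y)g(y)dy$, and there is an odd function $D^0$ such that*
$$
|D(x,y)|+|D^0(x-y)|\lesssim|x-y|^{1-d},\qquad|D(x,y)-D^0(x-y)|\lesssim\gamma(x-y).
$$

*Proof.* For a bounded Hölder drift, the classical heat kernel estimates (see [21]) give, after periodization, $p_1\ge c$ and
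$$
|\nabla_x^mp_t(x,y)|\lesssim t^{-(d+m)/2}e^{-c|x-y|^2/t},\qquad t\le1,\quad m=0,1,2 .
$$
Doeblin's theorem yields an invariant density $\mu\sim1$ and exponential convergence to it. By the semigroup property, $|\nabla_x^m\{p_t(x,y)-\mu(y)\}|\lesssim e^{-ct}$ for $t\ge1$.

The density satisfies $\frac12\Delta\mu=\operatorname{div}(b_0\mu)$. The operator $\Delta^{-1}\operatorname{div}$ gains one derivative on the Hölder–Zygmund scale, and $C^t$ is an algebra for $t>0$. Iterating from $\mu\in L^\infty$ bounds $\mu$, and hence $1/\mu$, in $C^{s+1}$. This proves (a).

Define
$$
u_g(x)=\int_0^\infty\!\!\int\{p_t(x,y)-\mu(y)\}g(y)\,dy\,dt,\qquad D=\int_0^\infty\nabla_xp_t\,dt .
$$
Integrating the kernel estimates gives the bounds on $u_g$ and $D$. Interpolating between $m=1$ and $m=2$ bounds the $C^{1/2}$ norm of the gradient of the inner integral by $Ct^{-3/4}e^{-ct}\|g\|_\infty$, which is integrable in $t$.

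For smooth $g$, the backward equation gives (9) in the sense of distributions. Then $\Delta u_g$ is Hölder continuous, so the solution is classical, and Itô's formula gives (12). Uniform approximation extends (12) to continuous $g$.

Let $D^0(x-y)$ be the kernel $D$ for zero drift. It is odd, so it annihilates constants. Equation (9) gives $\nabla u_g=D^0*(g+b_0\cdot\nabla u_g)$. Hence, for almost every $y$,
$$
|D(x,y)-D^0(x-y)|\lesssim\int|x-z|^{1-d}|z-y|^{1-d}dz\lesssim\gamma(x-y).\qquad∎
$$

**Lemma 4.2 (Occupation measure).**

*(a) Let $\Xi_t(x)$ be a continuous adapted random vector field and let $\chi$ be a deterministic function. If w.o.p. $|\Xi_t(x)|\lesssim\chi(x)$ for all $t\le T$ and all $x$, then w.o.p.*
$$
\sup_{t\le T}\Big|\int_0^t\Xi_v(X_v)\cdot dW_v\Big|\lesssim\sqrt{TL}\,\|\chi\|_* .
$$

*(b) For each continuous deterministic $g$, w.o.p. $|\nu(g)|\lesssim\sqrt{L/T}\,\|g\|_*$.*

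*(c) If in addition $g$ is supported in $B_k$, then w.o.p. $|\nu(g)|\lesssim\delta h^d\|g\|_\infty$.*

*Proof.* Let $n=\lceil(K+1)L\rceil$. By Lemma 4.1(a) and $\delta\le1$, every cube $I$ satisfies
$$
\sup_x\mathbb E_x\int_0^{T/n}1_I(X_t)dt\le C(h^2L+Th^d/n)\le m:=C_KTh^d/n .
$$
Expand the exponential and use the Markov property (Khasminskii's lemma). This gives
$$
\sup_x\mathbb E_x\exp\Big\{\frac1{2m}\int_0^{T/n}1_I(X_t)dt\Big\}\le2 .
$$
Iterating over $n$ intervals yields $\mathbb P(T\hat\mu(I)>4mn)\le2^ne^{-2n}\le T^{-K-1}$. There are at most $T$ cubes, so w.o.p. $\max_I\hat\mu(I)\lesssim h^d$.

The integral in (a) therefore has quadratic variation at most $CT\|\chi\|_*^2$ w.o.p. Part (a) follows from the inequality
$$
\mathbb P\Big(\sup_{t\le T}|N_t|\ge x\sqrt v,\ [N]_T\le v\Big)\le2e^{-x^2/2}, \tag{13}
$$
valid for continuous local martingales $N$ starting at zero.

By (11) and Minkowski's inequality, $\|\nabla u_g\|_*\lesssim\|g\|_*$. Also $\|u_g\|_\infty\lesssim\|g\|_\infty\le\sqrt T\|g\|_*$. Thus (12) and (a) give (b).

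If $g$ is supported in $B_k$, then $\|u_g\|_\infty\lesssim h^2L\|g\|_\infty$ and
$$
|\nabla u_g(x)|\lesssim\|g\|_\infty h^d(h+|x-hk|)^{1-d},\qquad\big\|(h+|\cdot-hk|)^{1-d}\big\|_*^2\lesssim h^{2-d}L. \tag{14}
$$
Now (12) and (a) give $|\nu(g)|\lesssim(\delta^2+\delta)h^d\|g\|_\infty$. ∎

**Lemma 4.3 (Stability).** *The eigenvalues of $A$ lie in $[c,C]$, and*
$$
\|A^{-1}\|_{\rm row}\le\int_0^\infty\|e^{-tA}\|_{\rm row}\,dt\lesssim1 .
$$
*W.o.p., $\|E\|_{\rm row}\lesssim\delta$ and the same statements hold for $\hat A$.*

*Proof.* Each row of $E$ has boundedly many nonzero entries $\nu(\Phi_k\Phi_{k'})$. Lemma 4.2(c) therefore gives $\|E\|_{\rm row}\lesssim\delta$. The eigenvalue bounds follow from $\mu\sim1$ and $\lambda\le C_1$.

For $m\ge1$, put $A_m=\Gamma+\sum_{J-m<l\le J}\lambda_lQ_l$. Its eigenvalues lie in an interval $[c,\bar c]$ that does not depend on $m$. Its $(k,k')$ entry vanishes unless $|hk-hk'|\le C2^mh$. A row of $(\bar c-A_m)^n$ thus has at most $\{C(n+1)2^m\}^d$ nonzero entries, and its Euclidean norm is at most $(\bar c-c)^n$. Expand $e^{-tA_m}=e^{-\bar ct}e^{t(\bar c-A_m)}$ and apply the Cauchy–Schwarz inequality to each row. We obtain
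$$
N_m:=\int_0^\infty\|e^{-tA_m}\|_{\rm row}dt\le\sum_{n\ge0}\bar c^{\,-n-1}\|(\bar c-A_m)^n\|_{\rm row}\le C2^{md/2}.
$$
On the other hand, $\|A-A_m\|_{\rm row}\le C2^{-m\kappa}$. Since $\kappa>d/2$, we can fix $m$ with $N_m\|A-A_m\|_{\rm row}\le1/4$. For large $T$ we also have $N_m\|E\|_{\rm row}\le1/4$. Iterating Duhamel's formula bounds the integrals for $A$ and $\hat A$ by $N_m\sum_{j\ge0}2^{-j}$. ∎

**Lemma 4.4 (Gaussian suprema).** *If $\Sigma\preceq\eta\,\mathrm{Id}$, then $F_\Sigma(C\sigma\sqrt{\eta L})\ge1-1/T$. If the eigenvalues of $\Sigma$ and $\Sigma'$ lie in $[c,C]$, then for all $R$ and $\epsilon\ge0$,*
$$
F_\Sigma(R+\epsilon)-F_\Sigma(R)\lesssim\frac{\epsilon\sqrt L}\sigma+\frac LT,\qquad
|F_\Sigma(R)-F_{\Sigma'}(R)|\lesssim L\|\Sigma-\Sigma'\|_{\rm op}+\frac LT. \tag{15}
$$

*Proof.* The first claim follows from (10) and a union bound over the coefficients. In proving (15), we may therefore assume $0\le R\lesssim\sigma\sqrt L$.

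By (10), there is a grid of at most $T^C$ points on which every $g\in V_J$ satisfies $\max|g|\ge(1-1/T)\|g\|_\infty$. Each $Z_i(x)$ has variance at least $c\sigma^2$. Nazarov's inequality [9] states that the maximum of $n$ centered jointly Gaussian variables with variances at least $v^2$ falls in an interval of length $\epsilon$ with probability at most $\epsilon(\sqrt{2\log n}+2)/v$. Apply it to the variables $\pm Z_i(x)$ on the grid and the interval $((1-1/T)R,R+\epsilon]$. This proves the first bound in (15).

With $\eta=C\|\Sigma-\Sigma'\|_{\rm op}$, we have $\Sigma'\preceq(1+\eta)\Sigma$. By Anderson's lemma [2], increasing the covariance of a centered Gaussian vector cannot increase the probability of a symmetric convex set. Thus $F_{\Sigma'}(R)\ge F_\Sigma(R/\sqrt{1+\eta})$. Apply the first bound, and then exchange $\Sigma$ and $\Sigma'$. ∎

### 4.2. Proof of Theorem 2.1

**Step 1: Expansion of the center.** Let $r=b_0-P_Jb_0$ and $\rho=\sum_k\nu(\Phi_kr)\Phi_k$. Inserting (1) in the definition of $\hat b$ gives
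$$
\hat A(\hat b-P_Jb_0)=M_T/T+P_J(r\mu)-\Lambda P_Jb_0+\rho .
$$
Hence $\hat b-P_Jb_0=\Delta_0+\Delta_1+\Delta_2$, where
$$
\Delta_0=A^{-1}M_T/T,\qquad\Delta_1=A^{-1}\{P_J(r\mu)-\Lambda P_Jb_0\},\qquad\Delta_2=\hat A^{-1}\{\rho-E(\Delta_0+\Delta_1)\}. \tag{16}
$$
Since $r$ is orthogonal to $V_J$, we have $\langle\Phi_k,r\mu\rangle=\langle\Phi_k,r\{\mu-\mu(hk)\}\rangle$. The density $\mu$ is Lipschitz, so $\|P_J(r\mu)\|_\infty\lesssim h^{s+1}$. Since $\kappa>s$,
$$
\|\Lambda P_Jb_0\|_\infty\lesssim\lambda\sum_{l\le J}2^{-(J-l)\kappa}2^{-ls}\lesssim\lambda h^s .
$$
Lemma 4.2 and (10) give, w.o.p.,
$$
\sup_{t\le T}\|M_t\|_\infty\lesssim h^{-d/2}\sqrt{TL},\qquad\|\rho\|_\infty\lesssim\delta h^s. \tag{17}
$$
By Lemma 4.3, w.o.p.,
$$
\|\Delta_0\|_\infty\lesssim\sigma\sqrt L,\qquad\|\Delta_1\|_\infty\lesssim(h+\lambda)h^s,\qquad\|\Delta_2\|_\infty\lesssim\delta(h^s+\sigma\sqrt L). \tag{18}
$$

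**Step 2: Bound on the coverage error.** Put $S=\|\hat b-P_Jb_0\|_\infty$. Proposition 2.2, (18) and (15) show that
$$
\sup_R|\mathbb P(S\le R)-F(R)|\lesssim\zeta_T .
$$
The function $F$ is continuous and strictly increasing on $[0,\infty)$. Thus $F(S)$ is within Kolmogorov distance $C\zeta_T$ of the uniform law. By Proposition 2.1, $|F(\hat R_\alpha)-(1-\alpha)|\le C\zeta_T$ outside an event of probability $C/T$. Outside that event,
$$
F(S)\le1-\alpha-C\zeta_T\ \Longrightarrow\ S\le\hat R_\alpha\ \Longrightarrow\ F(S)\le1-\alpha+C\zeta_T .
$$
This proves (3). Replacing $P_Jb_0$ by $b_0$ changes $S$ by at most $Ch^s$, so the same argument proves (4).

**Step 3: Contraction.** The first inequality in (5) follows from (18) and $\|r\|_\infty\lesssim h^s$. The second is part of Proposition 2.1. ∎

## 5. Conclusion

Sieve priors for a periodic drift give minimax supremum norm contraction and accurate credible bands in every dimension $d\ge2$. For Gaussian sieve priors and smooth drifts, inference at rate $T^{-1/2}$ is valid when $a>d/2-2$ and can fail otherwise. Our analysis assumes continuous observation, a unit diffusion matrix and a deterministic truncation level. It does not address adaptation to unknown smoothness or the sharp threshold for the invariant measure.

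## References

1. Aeckerle-Willems, C. and Strauch, C. (2022). Sup-norm adaptive drift estimation for multivariate nonreversible diffusions. *Ann. Statist.* 50.
2. Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6.
3. Belloni, A. and Oliveira, R. I. (2018). A high dimensional central limit theorem for martingales, with applications to context tree models. Preprint.
4. Castillo, I. (2014). On Bayesian supremum norm contraction rates. *Ann. Statist.* 42.
5. Castillo, I. and Nickl, R. (2014). On the Bernstein–von Mises phenomenon for nonparametric Bayes procedures. *Ann. Statist.* 42.
6. Castillo, I. and Rousseau, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43.
7. Cattaneo, M. D., Jansson, M. and Ma, X. (2019). Two-step estimation and inference with possibly many included covariates. *Rev. Econ. Stud.* 86.
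8. Chen, X. and Christensen, T. M. (2015). Optimal uniform convergence rates and asymptotic normality for series estimators under weak dependence and weak conditions. *J. Econometrics* 188.
9. Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.
10. Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
11. Dalalyan, A. and Reiß, M. (2007). Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. *Probab. Theory Related Fields* 137.
12. Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. *Math. Comp.* 43.
13. Dolera, E., Favaro, S. and Giordano, M. (2026). Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130.
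14. Freedman, D. (1999). On the Bernstein–von Mises theorem with infinite-dimensional parameters. *Ann. Statist.* 27.
15. Giné, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. *Ann. Statist.* 39.
16. Giné, E. and Nickl, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge University Press.
17. Giordano, M. and Ray, K. (2022). Nonparametric Bayesian inference for reversible multidimensional diffusions. *Ann. Statist.* 50.
18. Giordano, M. and Ray, K. (2025). Semiparametric Bernstein–von Mises theorems for reversible diffusions. Preprint.
19. Khudiakova, K. A., Maas, J. and Pedrotti, F. (2024). $L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model. Preprint.
20. Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
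21. Menozzi, S., Pesce, A. and Zhang, X. (2021). Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. *J. Differential Equations* 272.
22. Naulet, Z. (2022). Adaptive Bayesian density estimation in sup-norm. *Bernoulli* 28.
23. Nickl, R. and Ray, K. (2020). Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. *Ann. Statist.* 48.
24. Pokern, Y., Stuart, A. M. and van Zanten, J. H. (2013). Posterior consistency via precision operators for Bayesian nonparametric drift estimation in SDEs. *Stochastic Process. Appl.* 123.
25. Su, Z.-Y. and Sun, X. (2026). Optimal high-dimensional martingale CLTs over rectangles. arXiv:2611.27929.
26. Triebel, H. (1983). *Theory of Function Spaces*. Birkhäuser.
27. Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
28. Yang, Y., Bhattacharya, A. and Pati, D. (2017). Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.
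29. Yano, K. and Kato, K. (2020). On frequentist coverage errors of Bayesian credible sets in moderately high dimensions. *Bernoulli* 26.
30. Yoo, W. W. and Ghosal, S. (2016). Supremum norm posterior contraction and credible sets for nonparametric multivariate regression. *Ann. Statist.* 44.

## Appendix A: Proofs for Section 2.2

### A.1. Proof of Proposition 2.1

Fix data for which the conclusions of Lemma 4.3 hold. We claim that, for all $R$,
$$
F_{\hat A^{-1}}(R-C\omega)\le\Pi(\|b-\hat b\|_\infty\le R\mid X)\le F_{\hat A^{-1}}(R+C\omega). \tag{19}
$$
Mollification preserves Condition 2.3 and approximates $U$ uniformly. We may therefore assume that $U$ is smooth with bounded second derivatives. Testing its gradient against $\Phi_k$ and using (10) gives $\|\nabla U(b)\|_\infty\lesssim T\omega$.

Let $\tilde W$ be a standard Brownian motion in $V_J^d$. The posterior (2) is invariant for the Langevin equation
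$$
d\theta_t=\{-\hat A(\theta_t-\hat b)+T^{-1}\nabla U(\theta_t)\}dt+\sqrt{2/T}\,d\tilde W_t .
$$
Start this equation from the posterior. Then
$$
\theta_t-\hat b=e^{-t\hat A}(\theta_0-\hat b)+\frac1T\int_0^te^{-(t-v)\hat A}\nabla U(\theta_v)dv+\sqrt{\frac2T}\int_0^te^{-(t-v)\hat A}d\tilde W_v .
$$
The first term tends to zero as $t\to\infty$. The second has supremum norm at most $C\omega$ by Lemma 4.3. The components of the third converge in distribution to independent $\mathcal N(0,\hat A^{-1}/T)$ elements. Since $F_{\hat A^{-1}}$ is continuous, (19) follows.

Both assertions now follow from (19), Lemma 4.4 and $\|\hat A^{-1}-A^{-1}\|_{\rm op}\lesssim\delta$. ∎

### A.2. Proof of Proposition 2.2

Define $\hat\Gamma_t$ by $\langle g,\hat\Gamma_tg'\rangle=T^{-1}\int_0^t(gg')(X_v)dv$. This family is continuous and increasing in the semidefinite order. Choose $C_2$ such that $\Omega=\{\|E\|_{\rm op}\le C_2\delta\}$ has probability at least $1-1/T$, and put $\bar\Gamma=\Gamma+2C_2\delta\,\mathrm{Id}$.

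Let $\tau$ be the first time at which $\bar\Gamma-\hat\Gamma_t$ is singular, truncated at $T$. On $\Omega$ we have $\tau=T$. Take independent standard Gaussian elements $Z_1',\dots,Z_d'$ of $V_J$, independent of $X$, and set
$$
\bar M_i=M_{i,\tau}+\sqrt T(\bar\Gamma-\hat\Gamma_\tau)^{1/2}Z_i' .
$$
For $g_1,\dots,g_d\in V_J$, the process
$$
\exp\Big\{\mathrm i\sum_j\langle g_j,M_{j,t\wedge\tau}\rangle+\frac T2\sum_j\langle g_j,\hat\Gamma_{t\wedge\tau}g_j\rangle\Big\}
$$
is a bounded martingale with mean one. Integrating out the $Z_j'$ therefore gives
$$
\mathbb E\exp\Big\{\mathrm i\sum_j\langle g_j,\bar M_j\rangle\Big\}=\exp\Big\{-\frac T2\sum_j\langle g_j,\bar\Gamma g_j\rangle\Big\}.
$$
Thus $\|A^{-1}\bar M/T\|_\infty$ has distribution function $F_\Sigma$ with $\Sigma=A^{-1}\bar\Gamma A^{-1}$. Moreover, $\|\Sigma-A^{-1}\|_{\rm op}\lesssim\delta+\lambda$.

On $\Omega$, the components of $A^{-1}(\bar M-M_T)/T$ are conditionally centered Gaussian with covariance at most $C\delta\,\mathrm{Id}/T$. By Lemma 4.4,
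$$
\|A^{-1}(\bar M-M_T)/T\|_\infty\lesssim\sigma\sqrt{\delta L}
$$
with probability at least $1-2/T$. The two bounds in (15) complete the proof. ∎

## Appendix B: Proofs for Section 3

We work in the setting of Theorem 3.1. Decreasing $s$ if necessary, we assume $s\le a+d/2$, which preserves (8). Condition 2.3 then holds with $\kappa=2a+d$, $\lambda\lesssim1$ and $\omega=0$. We have
$$
\sqrt T\sim h^{-a-d/2},\qquad\sigma\sim h^a,\qquad\delta\sim Lh^{a+1}.
$$
Fix a component $i$, and drop it from the notation for $r$, $\rho$, $M$ and $\Delta_j$. For $\psi=\psi_{lk}$ with $l\le J$, put
$$
f=A^{-1}\psi,\qquad f_0=\psi/\mu .
$$
By (11), $\|f\|_1\le\|f\|_*\lesssim1$ and $\|f\|_\infty\lesssim h^{-d/2}$. All bounds below are uniform in $i$ and $\psi$.

### B.1. Technical lemmas

**Lemma B.1 (Approximation bias).** *For $0<t<\min\{s+1,2a+d\}$,*
$$
\|f-f_0\|_1\lesssim h^t2^{l(t-d/2)}. \tag{20}
$$
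*Moreover, $\sqrt T\langle\psi,\Delta_1\rangle$ is uniformly bounded, and it tends to zero for each fixed $\psi$.*

*Proof.* Multiplication by a $C^{s+1}$ function is bounded on $B^t_{1\infty}$ for $0<t<s+1$ [26, Section 2.8.2]. Hence $\|Q_mf_0\|_1\lesssim2^{-mt}2^{l(t-d/2)}$ for every $m$. Summing over $m$, and using $t<\kappa$, we get
$$
\|f_0-P_Jf_0\|_1+\|\Lambda P_Jf_0\|_1\lesssim h^t2^{l(t-d/2)}.
$$
We also have
$$
A(f-P_Jf_0)=P_J\{\mu(f_0-P_Jf_0)\}-\Lambda P_Jf_0 .
$$
Since $A^{-1}$ and $P_J$ are bounded in $L^1$, (20) follows.

By (8), we can choose $t$ with $a+d/2-s<t<\min\{s+1,2a+d-s\}$. Because $\langle\psi,r\rangle=0$,
$$
\langle\psi,\Delta_1\rangle=\langle f-f_0,\ r\mu-\Lambda P_Jb_{0,i}\rangle-\sum_{m\le J}\lambda_m\langle Q_mf_0,Q_mb_{0,i}\rangle .
$$
Both terms are at most $Ch^{s+t}2^{l(t-d/2)}$ in absolute value. For the second we use $s+t<\kappa$. Thus
$$
\sqrt T|\langle\psi,\Delta_1\rangle|\lesssim h^{s-a}(2^lh)^{t-d/2}.
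$$
The right side is monotone in $l$, is bounded at $l=0$ and $l=J$, and tends to zero for fixed $l$. ∎

Let $\tilde\Phi_k=A^{-1}\Phi_k$ and $H(x,y)=\sum_k\tilde\Phi_k(x)\Phi_k(y)$. Define the deterministic linear functional
$$
\mathcal B(g)=\iint\mu(x)H(x,y)D_i(x,y)g(y)\,dx\,dy .
$$

**Lemma B.2 (The quadratic term).** *We have $|\mathcal B(f)|\lesssim Lh^{2-d}$, and w.o.p.*
$$
\big|\sqrt T\,\nu(f\Delta_0)-T^{-1/2}\mathcal B(f)\big|\lesssim L^{3/2}\sigma. \tag{21}
$$

*Proof.* **Step 1: Bound on $\mathcal B(f)$.** The kernel $H$ is symmetric. Lemma 4.3 gives $|H|\lesssim h^{-d}$ and $\sup_y\int|H(x,y)|dx\lesssim1$. Splitting the integrals at $|x-y|=h$, we obtain
$$
\int|H(x,y)|\,|x-y|^{1-d}dx\lesssim h^{1-d},\qquad\int|H(x,y)|\gamma(x-y)dx\lesssim Lh^{2-d}. \tag{22}
$$
By (20) with $t=1$,
$$
|\mathcal B(f-f_0)|\lesssim h^{1-d}\,h\,2^{l(1-d/2)}\le h^{2-d}.
$$
By Lemma 4.1(c) and (22), replacing $D$ by $D^0$ in $\mathcal B(f_0)$ costs at most $CLh^{2-d}$.

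Put $g=\psi/\mu^2$. Since $H$ is symmetric and $D^0$ is odd, the remaining integral equals
$$
\frac12\iint H(x,y)D^0_i(x-y)\mu(x)\mu(y)\{g(y)-g(x)\}\,dx\,dy .
$$
The support $S_\psi$ of $\psi$ has volume at most $C2^{-ld}$, and
$$
|g(y)-g(x)|\lesssim2^{l(1+d/2)}|x-y|\{1_{S_\psi}(x)+1_{S_\psi}(y)\}.
$$
By (22), the integral is at most $CLh^{2-d}2^{l(1-d/2)}$ in absolute value. This proves the first claim.

**Step 2: Martingale decomposition.** Let $u_k=u_{f\Phi_k}$, and put
$$
N_{k,t}=\int_0^t\nabla u_k(X_v)\cdot dW_v,\qquad Y_{k,t}=\int_0^t\tilde\Phi_k(X_v)dW^i_v,\qquad Y_t=\sum_kY_{k,t}\Phi_k=A^{-1}M_t .
$$
Since $T\Delta_0=Y_T$, identity (12) and Itô's product formula give
$$
T^2\nu(f\Delta_0)=u_{fY_T}(X_0)-u_{fY_T}(X_T)+T\hat\mu(\Theta)+\int_0^T\Xi_t(X_t)\cdot dW_t+\int_0^T\Xi_t'(X_t)dW_t^i, \tag{23}
$$
where
$$
\Theta=\sum_k\tilde\Phi_k\,\partial_iu_k,\qquad\Xi_t=\sum_kY_{k,t}\nabla u_k,\qquad\Xi_t'=\sum_kN_{k,t}\tilde\Phi_k .
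$$
The function $\Theta$ is deterministic and continuous, and $\mu(\Theta)=\mathcal B(f)$.

By (14),
$$
|\nabla u_k(x)|\lesssim\chi_k(x):=h^{d/2}(h+|x-hk|)^{1-d}\sup_{B_k}|f| .
$$
Put $\chi=(\sum_k\chi_k^2)^{1/2}$. Since $h^d\sum_k\sup_{B_k}f^2\lesssim\|f\|_*^2\lesssim1$, we have
$$
\|\chi\|_*^2\le\sum_k\|\chi_k\|_*^2\lesssim Lh^{2-d}. \tag{24}
$$

**Step 3: Bounds on the random terms.** All probabilistic bounds in this step hold w.o.p. By (17),
$$
\sup_{t\le T}\|fY_t\|_\infty\lesssim h^{-d}\sqrt{TL}. \tag{25}
$$
The two boundary terms in (23) are therefore at most $CT^{3/2}\sqrt L\sigma^2$.

The Cauchy–Schwarz inequality gives $|\Theta|\lesssim h^{-d/2}\chi$. By Lemma 4.2(b) and (24), $T|\nu(\Theta)|\lesssim T^{3/2}L\sigma^2$.

For fixed $x$, the $j$th component of $\Xi_t(x)$ is the stochastic integral of the deterministic function $\sum_k\partial_ju_k(x)\tilde\Phi_k$. This function lies in $V_J$ and has $L^2$ norm at most $C\chi(x)$. By (11) and Lemma 4.2(a),
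$$
\sup_{t\le T}|\Xi_t(x)|\lesssim\sqrt{TL}\,\chi(x)
$$
simultaneously for all $x$ in a grid of mesh $T^{-2}$.

To extend this to all $x$, note that $\Xi_t=\nabla u_{fY_t}$. By Lemma 4.1(b) and (25), its $C^{1/2}$ norm is at most $CT\sqrt{TL}$. Also, $\chi$ changes by at most a constant factor over distances of order $h$. Hence $|\Xi_t|\lesssim\sqrt{TL}(\chi+1)$ everywhere. By Lemma 4.2(a) and (24), the first stochastic integral in (23) is at most $CTL^{3/2}h^{1-d/2}$.

Finally, $\sup_t|N_{k,t}|\lesssim\sqrt{TL}\|\chi_k\|_*$ for all $k$. Therefore
$$
|\Xi'_t|\lesssim\sqrt{TL}\sum_{k'}|\Phi_{k'}|\sum_k|(A^{-1})_{k'k}|\,\|\chi_k\|_* .
$$
The matrix with entries $|(A^{-1})_{k'k}|$ has bounded row and column sums, so it is bounded on $\ell^2$. By (11) and (24), the right side has $\|\cdot\|_*$-norm at most $C\sqrt TLh^{1-d/2}$. The second stochastic integral is thus also at most $CTL^{3/2}h^{1-d/2}$.

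Divide (23) by $T^{3/2}$ and use $\sigma\le1$ to obtain (21). ∎

### B.2. Proof of Theorem 3.1

**Step 1: Expansion of the coefficients.** By (16), $A\Delta_2=\rho-E(\Delta_0+\Delta_1+\Delta_2)$. Pairing with $f$ gives
$$
\langle\psi,\Delta_2\rangle=\nu\{f(r-\Delta_1)\}-\nu(f\Delta_0)-\langle f,E\Delta_2\rangle .
$$
The function $f(r-\Delta_1)$ is deterministic, with $\|\cdot\|_*$-norm at most $Ch^s$. By Lemma 4.2(b), the first term is w.o.p. at most $Ch^s\sqrt{L/T}$. By (18), the last is w.o.p. at most $C\delta^2\sigma\sqrt L$.

Combining these bounds with Lemma B.2 gives, w.o.p. and uniformly in $i$ and $\psi$,
$$
\begin{aligned}
\sqrt T\langle\psi,\hat b_i-b_{0,i}\rangle
={}&\frac1{\sqrt T}\int_0^Tf(X_t)dW^i_t+\sqrt T\langle\psi,\Delta_1\rangle-\frac{\mathcal B(f)}{\sqrt T}\\
&+O\big(L^{3/2}h^a+L^{5/2}h^{2a+2-d/2}\big).
\end{aligned}\tag{26}
$$

**Step 2: Proofs of (a) and (b).** Weak convergence in $\mathcal M_0(w)$ follows once the finite dimensional distributions converge and the levels $l>m$ are uniformly negligible as $m\to\infty$. The latter holds if the coefficients have uniformly sub-Gaussian tails, because for every $\epsilon>0$,
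$$
\sum_{l>m}2^{ld}e^{-c\epsilon^2w_l^2}\to0\qquad\text{as }m\to\infty. \tag{27}
$$
The same estimate shows that $\mathcal G\in\mathcal M_0(w)$ almost surely.

For fixed $\psi$, we have $f\to f_0$ in $L^1$ by (20), and $\|f\|_\infty\lesssim\|\psi\|_\infty$ by Lemma 4.3. Thus $f\to f_0$ in $L^2$. For fixed $\psi,\psi'$ and $f'=A^{-1}\psi'$, the bound $\|E\|_{\rm op}\lesssim\delta$ now gives, in probability,
$$
\langle\psi,\hat A^{-1}\psi'\rangle\to\int\psi\psi'/\mu,\qquad\langle f,\hat\Gamma f'\rangle\to\int\psi\psi'/\mu. \tag{28}
$$

Under the posterior, the components of $\sqrt T(b-\hat b)$ are independent $\mathcal N(0,\hat A^{-1})$ elements. On the event of Lemma 4.3, all their coefficients have bounded variance. Hence (27) and (28) prove (a).

Now let $a>d/2-2$. By the central limit theorem for continuous martingales and (28), the first term in (26) has the finite dimensional limits of $\mathcal G$. On the event of Lemma 4.3, its quadratic variation is bounded uniformly in $\psi$. By (13) and (27), the array of these terms converges in distribution to $\mathcal G$ in $\mathcal M_0(w)$.

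The array of second terms tends to zero in $\|\cdot\|_w$, by Lemma B.1 and $w_l\to\infty$. The third term is $O(Lh^{a+2-d/2})=o(1)$ uniformly, and the remainder is also $o(1)$. For $l>J$,
$$
\sqrt T|\langle\psi_{lk},b_{0,i}\rangle|\lesssim h^{s-a}\le1,
$$
so these levels are negligible too. This proves (b).

**Step 3: Proof of (c).** Let $b_0\equiv(1,0,\dots,0)$, $i=1$ and $\psi\equiv1$. Then $\mu\equiv1$, $A=\mathrm{Id}+\Lambda$, and $f$ is the constant $(1+\lambda_0)^{-1}$, which tends to one.

For $\xi\in2\pi\mathbb Z^d\setminus\{0\}$, the map $g\mapsto u_g$ multiplies $e^{\mathrm i\xi\cdot x}$ by $(|\xi|^2/2-\mathrm i\xi_1)^{-1}$. For real $g$ with Fourier coefficients $g_\xi$, it follows that
$$
-\langle g,\partial_1u_g\rangle=\sum_{\xi\ne0}|g_\xi|^2\frac{\xi_1^2}{|\xi|^4/4+\xi_1^2}\ge\sum_{\xi\ne0}|g_\xi|^2\frac{\xi_1^2}{|\xi|^4}.
$$
Let $\mathcal D$ be the positive semidefinite operator on $V_J$ whose quadratic form is the left side. Since $A^{-1}$ is symmetric and $A^{-1}\succeq c\,\mathrm{Id}$,
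$$
-\mathcal B(f)=f\operatorname{tr}(A^{-1}\mathcal D)\ge c\operatorname{tr}\mathcal D .
$$
Let $\hat\phi$ be the Fourier transform of the scaling function. Then $\sum_k|(\Phi_k)_\xi|^2=|\hat\phi(h\xi)|^2$. As $\hat\phi$ is continuous and $\hat\phi(0)=1$,
$$
\operatorname{tr}\mathcal D\ge c\sum_{0<|\xi|\le c/h}\frac{\xi_1^2}{|\xi|^4}=\frac cd\sum_{0<|\xi|\le c/h}|\xi|^{-2}\gtrsim h^{2-d}.
$$
Thus $m_T:=-T^{-1/2}\mathcal B(f)\gtrsim h^{a+2-d/2}$. This deterministic sequence is bounded away from zero if $a\le d/2-2$, and it diverges if $a<d/2-2$.

By Lemma B.1, the second term in (26) is $o(1)$. The remainder in (26) is $O(L^{5/2}h^am_T)$. Therefore
$$
\sqrt T\int(\hat b_1-b_{0,1})=W^1_T/\sqrt T+m_T\{1+o_{\mathbb P}(1)\}.
$$
By (28), the credible interval is centered at $\int\hat b_1$ and has half-length $zT^{-1/2}\{1+o_{\mathbb P}(1)\}$, where $z$ is the $(1-\alpha/2)$-quantile of a standard normal variable $Z$. Along any subsequence on which $m_T\to m\in[c,\infty]$, the coverage tends to
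$$
\mathbb P(|Z+m|\le z)\le\mathbb P(|Z+c|\le z)<1-\alpha .
$$
The limit is zero when $m=\infty$. ∎

### B.3. Proof of Proposition 3.2

We may assume $q<s$, and we take $w_l=l+1$. Young's inequality gives $\|\nabla u_g\|_2\lesssim\|g\|_2$. Multiplication by a $C^t$ function is bounded on $H^{t'}$ for $0\le t'<t$ [26, Section 2.8.2]. Iterating (9) and using $\mu\in C^{s+1}$, we obtain
$$
\|\mu\nabla u_g\|_{H^{t+1}}\lesssim\|g\|_{H^t},\qquad0\le t<s. \tag{29}
$$
Define $\Psi$ by $\langle\Psi e,g\rangle=\sum_i\langle e_i,\mu\,\partial_iu_g\rangle$. By (29), $\Psi$ is bounded from $H^{-1}$ to $L^2$ and from $H^{-q-1}$ to $H^{-q}$. Since $q+1>d/2$, the space $\mathcal M_0(w)$ embeds continuously in $H^{-q-1}$.

Let $b$ be either $\hat b$ or a posterior draw, and put $e=b-b_0$. For a posterior draw, stochastic orders refer to the joint law of the data and the draw. Invariance of $\mu_b$ and (9) give
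$$
\langle\mu_b-\mu,g\rangle=\langle\Psi e,g\rangle+\int(e\cdot\nabla u_g)(\mu_b-\mu).
$$
Hence $\|\mu_b-\mu-\Psi e\|_2\lesssim\|e\|_\infty\|\mu_b-\mu\|_2$. When $\|e\|_\infty$ is small, this implies $\|\mu_b-\mu\|_2\lesssim\|e\|_{H^{-1}}$, and therefore
$$
\|\mu_b-\mu-\Psi e\|_2\lesssim\|e\|_\infty\|e\|_{H^{-1}} .
$$
Theorem 2.1 gives $\|e\|_\infty=O_{\mathbb P}(\sqrt Lh^a)$. Theorem 3.1 gives $\|e\|_w=O_{\mathbb P}(T^{-1/2})$, so
$$
\|e\|^2_{H^{-1}}\lesssim\|e\|_w^2\sum_{l\le J}2^{l(d-2)}w_l^2+h^{2s+2}=O_{\mathbb P}(L^3h^{2a+2}).
$$
It follows that
$$
\sqrt T\|\mu_b-\mu-\Psi e\|_2=O_{\mathbb P}(L^2h^{a+1-d/2})=o_{\mathbb P}(1).
$$
Both assertions now follow from Theorem 3.1 and the continuous mapping theorem. The limit is $\Psi\mathcal G$, whose variance at $g$ is $\mu(|\nabla u_g|^2)$. ∎
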